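# Correlation functions at a spectral cusp of real symmetric random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues of large real symmetric random matrices have universal statistics near a cusp of the level density. Cipolloni, Erdős, Krüger and Schröder constructed the limiting correlation functions as distributions. They left open what these functions are and whether they are Pfaffian. We answer both questions. The $k$-point function is a finite sum of $3k$-fold contour integrals over matrix Bessel functions, and for ordered arguments it is the restriction of an entire function. The correlations are not Pfaffian for any value of the cusp parameter. The main tool is the differential operator by which Kieburg, Kohler and Guhr replaced the Berezin integral of an invariant superfunction. It also yields an exact formula for the Gaussian orthogonal ensemble with an arbitrary source.

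## I. Introduction

The level density of a large Wigner-type matrix vanishes either as a square root, at an edge, or as a cube root, at a cusp where two bands touch [1]. In the bulk and at an edge the local correlation functions are classical. They are determinants for complex Hermitian matrices and Pfaffians for real symmetric ones. At a cusp of a complex Hermitian matrix they are determinants of the Pearcey kernel [2–4]

$$K_\alpha(x,y)=\frac1{(2\pi i)^2}\int_\Xi ds\int_{i\mathbb R}du\,\frac{e^{V_\alpha(s)+xs-V_\alpha(u)-yu}}{u-s},\qquad V_\alpha(z)=\frac{z^4}4-\frac{\alpha z^2}2 .\tag{1.1}$$

Here $\Xi$ consists of the rays from $\pm e^{i\pi/4}\infty$ to $0$ and from $0$ to $\pm e^{-i\pi/4}\infty$. The real parameter $\alpha$ describes how far the gap is open.

The real symmetric case was treated by Cipolloni, Erdős, Krüger and Schröder [5]. Let $W$ be an $N\times N$ matrix from the Gaussian orthogonal ensemble (GOE) with $\mathbb EW_{mn}^2=1+\delta_{mn}$. For even $N$, their reference ensemble in microscopic units is

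$$H_N=N^{3/4}\,\mathrm{diag}(1_{N/2},-1_{N/2})+(\sqrt N-\alpha)^{1/2}\,W .\tag{1.2}$$

They proved that its $k$-point correlation function converges as a distribution to a limit $p_{k,\alpha}$. They also proved that this limit governs the cusps of all real symmetric Wigner-type matrices with bounded moments, variances at least $c/N$ and a bounded self-consistent Green function. Erdős, Henheik and Riabov [6] extended the universality to correlated entries. These comparison arguments do not identify the limit. The remark after the main theorem of Ref. [5] states that $p_{k,\alpha}$ is not known explicitly, that it may be only a distribution, and that it is not known to be Pfaffian. To our knowledge these questions have remained open.

The GOE with a source has been studied with Grassmann variables before. Brézin and Hikami computed moments of characteristic polynomials, including the case of a closing gap [7], and studied their ratios in the bulk [8]. Desrosiers and Liu [9] treated products for general $\beta$ and a source of finite rank. Guhr [10] described the effect of a source by a diffusion in superspace, whose kernel was computed in low dimensions by Guhr and Kohler [11].

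We use the main idea of Kieburg, Kohler and Guhr [12]: the Berezin integral of an invariant superfunction is a binomial sum of two radial Laplacians applied to its body. In our problem the whole dependence on $N$ and on the source sits in one such function. Their operator leaves an ordinary integral of fixed dimension with no poles between bosonic and fermionic eigenvalues, and hence with no Efetov–Wegner terms. The cusp limit then follows by dominated convergence. The resulting formula is explicit enough to decide the Pfaffian question.

In Sec. II we recall the operator. In Sec. III we derive the correlation functions for finite $N$ and an arbitrary source, and in Sec. IV we obtain $p_{k,\alpha}$. Section V contains two applications, a closed form of the level density and the proof that the correlations are not Pfaffian. The algebraic part of that proof is given in Appendix A.

## II. Integration of Grassmann variables over exponentials of supertraces

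Fix $k\ge1$ and put $J=1_k\otimes\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $x\in\mathbb C^k$ we write $\hat x=\mathrm{diag}(x_1,x_1,\dots,x_k,x_k)$. The Vandermonde product is $\Pi(s)=\prod_{a<b}(s_b-s_a)$. We consider the supermatrices

$$\Sigma=\begin{pmatrix}\sigma&\theta\\ J\theta^T&\tau\end{pmatrix},\qquad \sigma^T=\sigma,\qquad (J\tau)^T=-J\tau ,\tag{2.1}$$

with blocks of size $2k\times2k$. The entries of $\theta$ are $M=2k^2$ pairs of Grassmann variables. The eigenvalues of $\sigma$ are $s_1,\dots,s_{2k}$, and the doubly degenerate eigenvalues of $\tau$ are $u_1,\dots,u_k$.

The block $\tau$ is integrated over the real vector space $\mathcal T=\{U\hat uU^{-1}:U\in\mathrm{USp}(2k),\ u\in(i\mathbb R)^k\}$. We normalize the flat measure $d\Sigma=d\sigma\,d\tau\,d\theta$ so that each of the three factors of $e^{-\mathrm{Str}\,\Sigma^2/4}$ has integral one, with $\sigma$ real. On other contours $d\sigma$ and $d\tau$ are understood as holomorphic forms. There are $4k^2$ variables of each parity, so $d\Sigma$ is invariant under dilations.

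For $V$ holomorphic near the eigenvalues we put $f_V(\Sigma)=\exp\frac12\mathrm{Str}\,V(\Sigma)$. This function is invariant under $\mathrm{OSp}(2k|2k)$, and its body is

$$f_V(s,u)=\exp\Big(\frac12\sum_aV(s_a)-\sum_jV(u_j)\Big).$$

The radial Laplacians of the commuting part and of the whole superspace are [10, 12]

$$\begin{aligned}\Delta_C&=\sum_a\partial_{s_a}^2+\sum_{a<b}\frac{\partial_{s_a}-\partial_{s_b}}{s_a-s_b}-\frac12\sum_j\partial_{u_j}^2-2\sum_{i<j}\frac{\partial_{u_i}-\partial_{u_j}}{u_i-u_j},\\ \Delta_S&=\Delta_C-\sum_{a,j}\frac{2\partial_{s_a}+\partial_{u_j}}{s_a-u_j}.\end{aligned}\tag{2.2}$$

The following is Theorem II.1 and Eq. (4.13) of Ref. [12] in our normalization.

**Theorem II.1 (Kieburg, Kohler, Guhr).** *We have*

$$\int f_V(\Sigma)\,d\theta=Df_V(s,u),\qquad D=\frac1{M!}\sum_{n=0}^M\binom Mn\Delta_C^{M-n}(-\Delta_S)^n .\tag{2.3}$$

**Proof:** We repeat the argument to fix the constant. Normalize the flat Laplacian $\Delta=\Delta_0+\Delta_\theta$ by $\Delta e^{\mathrm{Str}\,\Sigma R}=\mathrm{Str}\,R^2\,e^{\mathrm{Str}\,\Sigma R}$. Its Grassmann part $\Delta_\theta$ is a sum of $M$ commuting terms of square zero. Each of them, applied to $e^{-\mathrm{Str}\,\Sigma^2/4}$, gives $1$ at $\Sigma=0$. Since $M$ is even, $\int d\theta=(\Delta_0-\Delta)^M/M!$. We expand this power with $\Delta$ on the right. The functions $\Delta^nf_V$ are invariant, so $\Delta$ acts on their bodies as $\Delta_S$. Setting $\theta=0$ commutes with $\Delta_0$, which then acts as $\Delta_C$. $\square$

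The coefficients of $D$ are singular, but the singularities cancel on $f_V$.

**Lemma II.2.** *We have $Df_V=P_Vf_V$, where $P_V$ is a polynomial in finitely many divided differences $V'[z_1,\dots,z_r]$ with $r\ge2$ and nodes among the $s_a$ and $u_j$. This polynomial depends only on $k$.*

**Proof:** Write $\Sigma=\Sigma_0+\Theta$ with $\Sigma_0=\mathrm{diag}(s,\hat u)$ and $\Theta$ odd. The resolvent expansion and an integration by parts give

$$\mathrm{Str}\,V(\Sigma)=\mathrm{Str}\,V(\Sigma_0)+\sum_{r=2}^{2M}\frac1r\oint\frac{dz}{2\pi i}\,V'(z)\,\mathrm{Str}\big((z-\Sigma_0)^{-1}\Theta\big)^r .$$

The contour integrals are divided differences of $V'$. We exponentiate and take the top coefficient in $\theta$. $\square$

## III. Integral theorems for the GOE with a source

Let $H=A+\sqrt t\,W$ with $A=\mathrm{diag}(a_1,\dots,a_N)$ real and $t>0$. Its generating function is

$$Z(x,y)=\mathbb E\prod_{j=1}^k\frac{\det(x_j-H)}{\det(y_j-H)},\qquad \epsilon_j=\operatorname{sgn}\operatorname{Im}y_j=\pm1 .\tag{3.1}$$

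Put $L=\hat\epsilon$, and let $\ell$ be its diagonal square root with entries $1$ and $i$. Different signs $\epsilon_j$ require a hyperbolic contour for $\sigma$. We use a shifted version of the Pruisken–Schäfer domain [13], whose orthogonal case was justified by Fyodorov, Wei and Zirnbauer [14].

Let $h_\pm$ be smooth Lipschitz functions bounded below by a positive constant, and let $\Gamma_\pm=\{r\pm ih_\pm(r):r\in\mathbb R\}$. We split a real symmetric $2k\times2k$ matrix as $S+B$, where $S$ commutes and $B$ anticommutes with $L$. By $h(S)$ we mean $h_\pm(S)$ on the eigenspace $L=\pm1$. The oriented contour $\mathcal C_\epsilon$ is the image of

$$S+B\ \mapsto\ \sigma=\ell e^{B}\big(S+iLh(S)\big)e^{-B}\ell^{-1}=\ell^{-1}e^{-B}\big(LS+ih(S)\big)e^{-B}\ell^{-1}.\tag{3.2}$$

The spectrum of $B$ is symmetric. For $Y=i\ell P\ell$ with $P$ real positive definite we therefore have

$$\operatorname{Re}\operatorname{tr}\sigma Y=-\operatorname{tr}\big(e^{-B}h(S)e^{-B}P\big)\le-c\,e^{2\|B\|}.\tag{3.3}$$

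The map (3.2) and its first derivatives are $O((1+\|S\|)e^{C\|B\|})$. Hence Stokes' theorem has no boundary terms for $e^{\operatorname{tr}\sigma Y}$ times an invariant holomorphic function with Gaussian decay in the eigenvalues. In particular, we may deform $\Gamma_\pm$ as long as this decay is uniform.

**Lemma III.1.** *Let $h_\pm=h$ be constant and let $Y=i\ell P\ell$ with $P>0$. Then $\int_{\mathcal C_\epsilon}e^{-\operatorname{tr}(\sigma-Y)^2/4}d\sigma=1$.*

**Proof:** The integral does not depend on $h$. It does not depend on $P$ either, because a derivative with respect to $P$ is a total derivative in $\sigma$. We choose $P=h1_{2k}$, substitute $B=B'/h$ and let $h\to\infty$. Then $\sigma-Y$ tends to $S-2B'$, together with its derivatives. The modulus of the exponential is at most $\exp(-\operatorname{tr}S^2/4-\operatorname{tr}B'^2)$. Dominated convergence gives the Gaussian integral over real symmetric matrices. The orientation is preserved because $B$ has an even number of independent entries. $\square$

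The points of $\mathcal C_\epsilon$ are $\ell TsT^{-1}\ell^{-1}$, where $T$ lies in the real group $\mathrm O(L)=\{T:T^TLT=L\}$ and $s$ is diagonal with $s_a\in\Gamma_{L_{aa}}$. Let $\Gamma_\epsilon$ be the set of those $s$ whose entries on a common contour have increasing real parts. We introduce the matrix Bessel functions

$$\Phi_\epsilon(s,y)=\int_{\mathrm O(L)}e^{\frac12\operatorname{tr}TsT^{-1}\hat y}\,dT,\qquad \Psi(u,x)=\int_{\mathrm{USp}(2k)}e^{-\frac12\operatorname{tr}U\hat uU^{-1}\hat x}\,dU .\tag{3.4}$$

The Haar measures are fixed by $d\sigma=\Pi(s)\,ds\,dT$ and $d\tau=i^{-k}\Pi(u)^4\,du\,dU$. Explicitly, $dT=(16\pi)^{-k}\prod_{a<b}(dT_{ab}/\sqrt{2\pi})$ at the identity, and $dU$ has total mass $(2\pi)^{-k/2}\prod_{j=1}^k2/(2j)!$. We define

$$I_\epsilon[V](x,y)=\int_{\Gamma_\epsilon}ds\int_{(i\mathbb R)^k}\frac{du}{i^k}\;\Pi(s)\,\Pi(u)^4\,\Phi_\epsilon(s,y)\,\Psi(u,x)\,Df_V(s,u).\tag{3.5}$$

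Unless stated otherwise, we now take $h_\pm(r)=\sqrt{1+r^2/3}$.

**Theorem III.2 (Ratios of characteristic polynomials).** *Let $x\in\mathbb C^k$ and $y_j\in i\epsilon_j(0,\infty)$. Then*

$$Z(x,y)=e^{\sum_j(x_j^2-y_j^2)/2t}\,I_\epsilon[V_A](x,y),\qquad V_A(z)=-\frac{tz^2}2-\log\det(tz-A).\tag{3.6}$$

Any branch of the logarithm may be used in each half plane, since each contains an even number of the $s_a$.

**Proof:** We begin with constant $h$ and follow the usual steps of the supersymmetry method [15]. Take $N$ supervectors $v_n=(\ell r_n,\psi_n)$ with $r_n\in\mathbb R^{2k}$ and $2k$ Grassmann components $\psi_n$. Put $v_n^\dagger=(r_n^T\ell,\psi_n^TJ)$ and $X=\mathrm{diag}(\hat y,\hat x)$. We normalize $dv$ so that

$$\int e^{iv^\dagger(\Sigma-a)v}\,dv=\mathrm{Sdet}(\Sigma-a)^{-1/2}$$

for real $a$ and $\operatorname{Im}(\ell\sigma\ell)>0$. This condition holds on $\mathcal C_\epsilon$ and for $\Sigma=X$.

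The matrix $R=\sum_nv_nv_n^\dagger$ has the form (2.1), and $\sum_{m,n}(v_m^\dagger v_n)^2=\mathrm{Str}\,R^2$. The average over $W$ therefore gives

$$Z=\int\exp\Big(i\,\mathrm{Str}\,XR-t\,\mathrm{Str}\,R^2-i\sum_na_nv_n^\dagger v_n\Big)\prod_ndv_n .$$

The bosonic block of $X+2itR$ is $i\ell P\ell$ with $P=|\hat y|+2t\sum_nr_nr_n^T>0$. We complete the square and use Lemma III.1 together with the dilation invariance of $d\Sigma$. This yields

$$e^{i\,\mathrm{Str}\,XR-t\,\mathrm{Str}\,R^2}=\int_{\mathcal C_\epsilon\times\mathcal T}e^{-\mathrm{Str}(\Sigma-X)^2/4t+i\,\mathrm{Str}\,\Sigma R}\,d\Sigma .$$

The modulus of the bosonic part of $e^{i\,\mathrm{Str}\,\Sigma R}$ is $\exp(-h\sum_n|e^{-B}r_n|^2)$. By (3.3), every Grassmann coefficient is absolutely integrable in all commuting variables. We may thus integrate over the $v_n$ first. After the dilation $\Sigma\to t\Sigma$ we obtain

$$Z=e^{\sum_j(x_j^2-y_j^2)/2t}\int_{\mathcal C_\epsilon\times\mathcal T}e^{\frac12\mathrm{Str}\,\Sigma X}f_{V_A}(\Sigma)\,d\Sigma .\tag{3.7}$$

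The factor $e^{\frac12\mathrm{Str}\,\Sigma X}$ contains no Grassmann variables. Theorem II.1 and the angular integrations turn the integral into (3.5). Finally, $Df_{V_A}$ is $\exp(-t\sum s_a^2/4+t\sum u_j^2/2)$ times a polynomially bounded function. Hence we may deform the contours to $h_\pm(r)=\sqrt{1+r^2/3}$. $\square$

The correlation functions require real $y$, where the integral (3.4) for $\Phi_\epsilon$ need not converge. Let $\mathbb C^k_*$ be the set of points with distinct coordinates.

**Lemma III.3.** *Fix $c>0$, and let $s$ satisfy $L_{aa}\operatorname{Im}s_a\ge c(1+|s_a|)$ for all $a$. Then $\Phi_\epsilon(s,\cdot)$ continues analytically along every path in $\mathbb C_*^k$ that starts at a point with $y_j\in i\epsilon_j(0,\infty)$. Near the path, $|\Phi_\epsilon(s,y)|\le Ce^{C|s|}$ with $C$ independent of $s$.*

**Proof:** Let $F(Y)=\int\exp(\frac12\operatorname{tr}\ell TsT^{-1}\ell^{-1}Y)\,dT$ for complex symmetric $Y$. At the starting point $Y=\hat y$, the real part of the exponent is

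$$-\frac12\sum_{a,b}T_{ab}^2\,|\hat y_{aa}|\,|\operatorname{Im}s_b| .$$

A perturbation $Y'$ changes it by at most $\frac12\|Y'\|\sum_{a,b}T_{ab}^2|s_b|$. So $F$ is holomorphic and bounded near $\hat y$, uniformly in $s$. It is infinitesimally invariant under $\mathrm O(2k,\mathbb C)$, and $p(\partial_Y)F=p(s/2)F$ for every invariant polynomial $p$.

We restrict to $Y=\mathrm{diag}(\eta)$. The radial part of $p(\partial_Y)$ is $p(\partial_\eta)$ plus terms of lower order, whose coefficients are rational with poles only at $\eta_a=\eta_b$ [16, 17]. Let $b_1=1,b_2,\dots$ be a homogeneous basis of the polynomials in $2k$ variables over the symmetric ones. Induction on $|\mu|$ gives

$$\partial^\mu F=\sum_ic_{\mu i}(\eta,s)\,b_i(\partial)F .$$

Here $c_{\mu i}$ is holomorphic on $\mathbb C_*^{2k}$ and polynomial in $s$ of degree at most $|\mu|-\deg b_i$. The functions $(1+|s|)^{-\deg b_i}b_i(\partial)F$ thus satisfy a linear first-order system with coefficients $O(1+|s|)$. They continue along all paths in $\mathbb C_*^{2k}$, and Gronwall's inequality bounds them by $Ce^{C|s|}$.

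Near the starting point, $\Phi_\epsilon(s,y)$ is the mean of $F$ over $\eta=(y_1+d_1,y_1-d_1,\dots,y_k+d_k,y_k-d_k)$ with all $|d_j|=\rho$. For small $\rho$ these tori stay in $\mathbb C_*^{2k}$ along the whole path. Their means give the continuation and the bound. $\square$

For real distinct $y_j$, we define $\Phi_\epsilon(s,y)$ by continuation along a path inside the half planes $\epsilon_j\operatorname{Im}y_j>0$.

**Theorem III.4 (Correlation functions).** *For $x_1<\dots<x_k$, the $k$-point correlation function of $H$ is*

$$R_k(x)=\sum_{\epsilon\in\{\pm1\}^k}\Big(\prod_j\frac{i\epsilon_j}{2\pi}\Big)\,\partial_{x_1}\cdots\partial_{x_k}\Big[e^{\sum_j(x_j^2-y_j^2)/2t}I_\epsilon[V_A](x,y)\Big]_{y=x}.\tag{3.8}$$

*It is the restriction of an entire function that vanishes whenever two arguments coincide.*

**Proof:** By Lemma III.3 and the Gaussian decay, the right side of (3.6) continues along all paths in $\mathbb C^k_*$. Inside the half planes it equals $Z$ by the identity theorem. Moreover,

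$$\partial_{x_1}\cdots\partial_{x_k}Z\big|_{x=y}=\mathbb E\prod_j\operatorname{tr}(y_j-H)^{-1}.$$

Stieltjes inversion in each variable gives (3.8).

The joint eigenvalue density is $|\Pi(\lambda)|w(\lambda)$ with

$$w(\lambda)=Ce^{-\sum_n\lambda_n^2/4t}\int_{\mathrm O(N)}e^{\operatorname{tr}O\lambda O^TA/2t}\,dO .$$

This function is entire and has Gaussian decay in horizontal strips. After ordering the remaining $N-k$ eigenvalues, $R_k$ becomes a finite sum of integrals of $\pm\Pi(\lambda)w(\lambda)$. In them we substitute $\lambda_n=x_j+r_n(x_{j+1}-x_j)$, $\lambda_n=x_1-r_n$ or $\lambda_n=x_k+r_n$, according to the position of $\lambda_n$. The domains no longer depend on $x$, so the integrals are entire. They contain the factor $\Pi(x)$. $\square$

## IV. Correlation functions at the cusp

The dimension of the integral (3.5) does not depend on $N$, and we can pass to the limit in the integrand.

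**Theorem IV.1.** *Let $\alpha\in\mathbb R$ and $k\ge1$. The $k$-point correlation functions of (1.2) converge locally uniformly on $\mathbb R^k$, so $p_{k,\alpha}$ is a continuous symmetric function. For $x_1<\dots<x_k$ it is given by*

$$p_{k,\alpha}(x)=\sum_{\epsilon\in\{\pm1\}^k}\Big(\prod_j\frac{i\epsilon_j}{2\pi}\Big)G_\epsilon(x),\tag{4.1}$$

*with the absolutely convergent integrals*

$$G_\epsilon(x)=\int_{\Gamma_\epsilon}ds\int_{(i\mathbb R)^k}\frac{du}{i^k}\;\Pi(s)\,\Pi(u)^4\,\Phi_\epsilon(s,x)\,\frac{\partial^k\Psi(u,x)}{\partial x_1\cdots\partial x_k}\;D\,e^{\frac12\sum_aV_\alpha(s_a)-\sum_jV_\alpha(u_j)} .\tag{4.2}$$

*The sum (4.1) extends to an entire function $\mathcal R_k$ on $\mathbb C^k$, which vanishes whenever two arguments coincide.*

**Proof:** Here $t=\sqrt N-\alpha$. Put $b=t^2N^{-3/2}$ and $\alpha_N=\alpha tN^{-1/2}$, so that $b\to0$, $Nb^2\to1$ and $\alpha_N\to\alpha$. Constants drop out of $f_V$, and up to a constant $V_A$ equals

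$$V^{(N)}(z)=-\frac{\alpha_Nz^2}2+\frac N2\chi(bz^2),\qquad\chi(w)=-w-\log(1-w).$$

Thus $V^{(N)}\to V_\alpha$ locally uniformly.

We need a bound that is uniform in $N$. For large $s\in\Gamma_\pm$, the angle $\vartheta=|\arg s^2|$ lies in $[\pi/3,2\pi/5]$. For $w=bs^2$ this gives

$$\operatorname{Re}\chi(w)=\int_0^1\frac{r|w|^2(\cos2\vartheta-r|w|\cos\vartheta)}{|1-rw|^2}\,dr\le-c\min(|w|^2,|w|).$$

For $w<0$ we have $\chi(w)\ge c\min(|w|^2,|w|)$. Since $N\min(|bz^2|^2,|bz^2|)$ is comparable to $\min(|z|^4,\sqrt N|z|^2)$, it follows that

$$|f_{V^{(N)}}(s,u)|\le Ce^{-|s|^2-|u|^2}$$

on the contours for all large $N$.

The derivative of $V^{(N)}$ is $-\alpha_Nz+Nb^2z^3/(1-bz^2)$. On all contours $|1\pm\sqrt b\,z|\ge1/2$. By the Leibniz rule, the divided differences of this derivative converge to those of $V_\alpha'$ and are bounded by a fixed polynomial in $|s|$ and $|u|$. By Lemma II.2 the same is true for $P_{V^{(N)}}$.

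Lemma III.3 and dominated convergence now show that $I_\epsilon[V_A]\to I_\epsilon[V_\alpha]$. The convergence is locally uniform in $x\in\mathbb C^k$, and in $y$ along every path in $\mathbb C^k_*$. The exponential prefactor in (3.8) tends to one. Hence the entire functions of Theorem III.4 converge locally uniformly on $\mathbb C^k_*$ to the continuation of (4.1). Cauchy's formula on tori $|x_j|=\rho_j$ with large distinct radii extends the convergence to $\mathbb C^k$. $\square$

## V. Applications

We first evaluate the case $k=1$. We then use (4.2) for all $k$ to decide the Pfaffian question.

### A. One-point correlation function

Put $\phi(z)=V_\alpha(z)+xz$, and write $s_1\prec s_2$ for the order along a contour. We define

$$q(x)=\frac1{2\pi}\int_{\mathbb R}e^{-v^4/4-\alpha v^2/2-ixv}\,dv,\qquad w(x)=\operatorname{Im}\iint_{s_1\prec s_2\text{ on }\Gamma_+}(s_2-s_1)\,e^{(\phi(s_1)+\phi(s_2))/2}\,ds_1ds_2 .$$

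**Theorem V.1.** *The level density at the cusp is*

$$p_{1,\alpha}(x)=K_\alpha(x,x)+\frac{2q(x)w'(x)-q'(x)w(x)}{4\pi}.\tag{5.1}$$

**Proof:** For $k=1$ the operator (2.3) is [12, Eq. (4.25)]

$$D=\frac1{s_2-s_1}\Big(\mathcal D_2\frac1{s_1-u}\mathcal D_1-\mathcal D_1\frac1{s_2-u}\mathcal D_2\Big),\qquad\mathcal D_a=2\partial_{s_a}+\partial_u .\tag{5.2}$$

Hence $P_{V_\alpha}=a(s_1)a(s_2)-1$, where

$$a(s)=\frac{\phi'(s)-\phi'(u)}{s-u}=s^2+su+u^2-\alpha .$$

Let $[f,g]$ be the integral of $(f(s_1)g(s_2)-g(s_1)f(s_2))\,e^{(\phi(s_1)+\phi(s_2))/2}$ over $s_1\prec s_2$ on $\Gamma_\pm$. The two Haar masses multiply to $1/8\pi$. Writing $s_2-s_1=(s_2-u)-(s_1-u)$, we find

$$G_\pm=-\frac1{8\pi i}\int_{i\mathbb R}u\,e^{-\phi(u)}\Big([a,\phi']-\phi'(u)[a,1]-[1,s]\Big)\,du .$$

In the first bracket one integration is exact, and $[a,\phi']=-4\int ae^{\phi}ds$. In the second term we integrate by parts in $u$. This gives

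$$G_\pm=\frac1{2\pi i}\int_{\Gamma_\pm}\!ds\int_{i\mathbb R}\!du\;u\,a(s)\,e^{\phi(s)-\phi(u)}-\frac1{8\pi i}\int_{i\mathbb R}e^{-\phi(u)}\big([1,s^2]+u[1,s]\big)\,du .\tag{5.3}$$

We insert this into $p_{1,\alpha}=\frac i{2\pi}(G_+-G_-)$. Since $[1,s^2]=2\partial_x[1,s]$, the second term gives the fraction in (5.1). In the first term, $\Gamma_--\Gamma_+$ is equivalent to $\Xi$ and can be moved off the imaginary axis. There we use

$$a\,e^{\phi(s)-\phi(u)}=\frac1{s-u}(\partial_s+\partial_u)e^{\phi(s)-\phi(u)}$$

and integrate by parts. The result is $K_\alpha(x,x)$. $\square$

At $x=\alpha=0$ we may integrate along the rays of $\Xi$, where $[1,s^2]=\pm i\pi\sqrt2$. The density at the exact cusp is then

$$p_{1,0}(0)=\frac{\Gamma(3/4)}{\sqrt2\,\pi^{3/2}}+\frac{\Gamma(1/4)}{8\pi}\approx0.2999 .$$

The first summand is the value for complex Hermitian matrices.

### B. Absence of a Pfaffian structure

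A Pfaffian structure implies polynomial identities between correlation functions, and these continue to complex arguments. We test them in a direction where a single saddle point dominates. This saddle point breaks the supersymmetry, like the one of Andreev and Altshuler [18].

Let $\omega=e^{2\pi i/3}$. Fix a small $\vartheta>0$, and put $u_*=ie^{i\vartheta}$, $s_*=\omega u_*$ and $\xi_*=-u_*^3$. We define

$$g(a,b)=\frac{(a-b)^4}{(a^2+ab+b^2)^2}.\tag{5.4}$$

**Lemma V.2.** *For every $n$ there is a $\delta>0$ with the following property. Let $\xi_j=\xi_*+\delta r_j$ with $r_j\in[j,j+\frac12]$, and let $a_j$ be the cube root of $-\xi_j$ near $u_*$. Then, for all $S\subset\{1,\dots,n\}$,*

$$\lim_{\lambda\to+\infty}\frac{\mathcal R_{|S|}\big((\lambda^3\xi_j)_{j\in S}\big)}{\prod_{j\in S}\mathcal R_1(\lambda^3\xi_j)}=\prod_{i<j\text{ in }S}g(a_i,a_j).\tag{5.5}$$

**Proof:** We relabel $S$ as $\{1,\dots,k\}$ and put $x=\lambda^3\xi$.

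*Contours.* The function $\phi_*(z)=z^4/4+\xi_*z$ has the critical points $z_0=u_*,\ \omega u_*,\ \omega^2u_*$, and $\phi_*(\rho z_0)=z_0^4(\rho^4/4-\rho)$. On the line $u_*\mathbb R$, its real part has a unique nondegenerate minimum at $u_*$.

Let $\Gamma'_-$ consist of the rays through $\omega u_*$ and $\omega^2u_*$, with the corner at $0$ slightly rounded. The maxima of $\operatorname{Re}\phi_*$ on these rays are $-\frac34\cos(2\pi/3\pm4\vartheta)$. Thus $\operatorname{Re}\phi_*$ has a unique nondegenerate maximum on $\Gamma_-'$, at $s_*$, with value greater than $3/8$. On $\Gamma_+$ we have $\operatorname{Re}s^4\le1$ and $\operatorname{Re}\xi_*s\le-1/2$, so $\operatorname{Re}\phi_*<0$.

We deform the contours in $I_\epsilon[V_\alpha]$ to $\lambda\Gamma_+$, $\lambda\Gamma_-'$ and $u_*\mathbb R$. The quartic decay permits this for imaginary $y$, and the equality persists under continuation. We then rescale $s$ and $u$ by $\lambda$.

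*Terms with some $\epsilon_j=+1$.* The behavior of (3.4) under dilations and common translations also persists under continuation. It gives

$$\Phi_\epsilon(\lambda s,\lambda^3\xi)=e^{\lambda^4\xi_*\sum_as_a/2}\,\Phi_\epsilon(\lambda^4\delta s,r).$$

By Lemma III.3 the last factor is at most $Ce^{C\delta\lambda^4|s|}$. The analogous bound for the derivatives of $\Psi$ holds up to a polynomial. At least two of the $s_a$ lie on $\Gamma_+$. Therefore

$$\limsup_{\lambda\to\infty}\lambda^{-4}\log|G_\epsilon|\le(k-1)\operatorname{Re}\phi_*(s_*)-k\operatorname{Re}\phi_*(u_*)+O(\delta).\tag{5.6}$$

*The term $G_-$ with all $\epsilon_j=-1$.* Here $\mathrm O(L)$ is compact, so no continuation is needed. Reading Theorem II.1 backwards, we have

$$G_-=\lambda^k\int e^{\lambda^4\mathcal S(\Sigma)}\prod_j\big(-\tfrac12\operatorname{tr}\tau_{jj}\big)\,d\Sigma,\qquad \mathcal S=\tfrac12\mathrm{Str}\big(V(\Sigma)+\Sigma\,\mathrm{diag}(\hat\xi,\hat\xi)\big),$$

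where $V=V_{\alpha/\lambda^2}$. The indices refer to the splitting of $\Sigma$ into blocks $\Sigma_{ij}$ of size $(2|2)$.

For $\delta=0$ and $\lambda=\infty$, the real part of the body of $\mathcal S$ decays quartically on the contour. It has a unique nondegenerate maximum at $(\sigma,\tau)=(s_*1,u_*1)$. For small $\delta$ and large $\lambda$ this critical point moves to $\Sigma_0=\mathrm{diag}(\hat s,\hat u)$, where $s_j$ and $u_j$ now denote the roots of $V'+\xi_j$ near $s_*$ and $u_*$. We translate the contour by the same small amount. Then $\Sigma_0$ is the unique nondegenerate maximum. Inserting a smooth cutoff around it causes an exponentially smaller error.

Near $\Sigma_0$ we substitute $\Sigma=e^\Omega\Sigma'e^{-\Omega}$. Here $\Omega$ is block diagonal, each block being a general odd generator of $\mathrm{OSp}(2|2)$, and the diagonal blocks of $\Sigma'$ have no Grassmann entries. This is a change of coordinates because $s_j\ne u_j$. The support is compact, so Berezin's formula [19] has no boundary terms. The action $\mathcal S$ does not depend on $\Omega$.

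We rescale all entries of $\Sigma'-\Sigma_0$ by $\lambda^{-2}$, which produces a factor $\lambda^{-8k}$. By dominated convergence, the leading term is a Gaussian integral over $\Sigma'$ times the $\Omega$-integral of the Berezinian and the prefactor at $\Sigma'=\Sigma_0$. At that point the Jacobian matrix splits into blocks. On $\Sigma_{jj}$ it is the Jacobian matrix for $k=1$. On $\Sigma_{ij}$ with $i\ne j$ it is conjugation by $e^\Omega$, which has Berezinian one. The $\Omega$-integral therefore factorizes over $j$.

In the quadratic part of $\mathcal S$, an entry of $\Sigma_{ij}$ that joins the eigenvalues $z$ and $z'$ carries the coefficient

$$V'[z,z']=-\frac{\xi_i-\xi_j}{z-z'}.$$

There are four commuting variables for each of $(s_i,s_j)$ and $(u_i,u_j)$, and four Grassmann variables for each of $(s_i,u_j)$ and $(u_i,s_j)$. With our normalization of $d\Sigma$, the block $\Sigma_{ij}$ contributes

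$$\frac{V'[s_i,u_j]^2\,V'[u_i,s_j]^2}{V'[s_i,s_j]^2\,V'[u_i,u_j]^2}=\frac{(s_i-s_j)^2(u_i-u_j)^2}{(s_i-u_j)^2(u_i-s_j)^2}.$$

This tends to $g(a_i,a_j)$, since $u_j\to a_j$ and $s_j\to\omega a_j$. Thus

$$G_-=\lambda^{-7k}e^{\lambda^4\mathcal S(\Sigma_0)}\Big(\prod_jC(\xi_j)\prod_{i<j}g(a_i,a_j)+o(1)\Big),\tag{5.7}$$

where $C$ is the coefficient for $k=1$ and $\mathcal S(\Sigma_0)$ is the sum of the one-point actions.

*The coefficient $C$ does not vanish.* For $k=1$ we have, in unscaled variables, $G_-=-\int u\,Df_\phi\,d\sigma\,d\tau$. The operator $\Delta_C-\Delta_S$ is the radial part of the vector field $\dot\sigma=2(\sigma-u)^{-1}$, $\dot u=\operatorname{tr}(\sigma-u)^{-1}$. So $D$ is a differential operator in $(\sigma,\tau)$ with holomorphic coefficients near the saddle point, and we may integrate by parts there. By (5.2), its transpose satisfies

$$D^tu=\frac1{s_2-s_1}\Big(\frac1{(s_2-u)^2}-\frac1{(s_1-u)^2}\Big).$$

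At $s_1=s_2=s$ this equals $-2(s-u)^{-3}$, which has exact order $\lambda^{-3}$. The four Gaussian integrals give $\lambda^{-4}$. Hence $C\ne0$.

For small $\delta$ the terms (5.6) are exponentially smaller than (5.7), and (5.5) follows. $\square$

**Theorem V.3.** *Let $\alpha\in\mathbb R$, and let $I$ be a nonempty open interval. There is no complex $2\times2$ matrix kernel with $K(x,y)=-K(y,x)^T$ such that*

$$p_{k,\alpha}(x_1,\dots,x_k)=\operatorname{Pf}\big[K(x_i,x_j)\big]_{i,j=1}^k$$

*for all $k$ and almost all $x\in I^k$.*

**Proof:** For a finite set $E$, consider the arrays $(c\operatorname{Pf}K_S)_{S\subset E}$. Here $c\in\mathbb C$, $K$ is an antisymmetric matrix with two rows for each element of $E$, and $K_S$ is the principal submatrix belonging to $S$. Let $\mathcal P(E)$ be the Zariski closure of this set of arrays.

Suppose that a kernel exists, and let $E=\{1,\dots,n\}$. Then $(\mathcal R_{|S|}(x_S))_{S\subset E}$ lies in $\mathcal P(E)$ for almost all ordered $x\in I^n$. The $\mathcal R_k$ are entire, so this holds for all $x\in\mathbb C^n$.

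The set $\mathcal P(E)$ is closed, and it is stable under multiplication by $\prod_{j\in S}w_j$ for any weights $w_j$. By Lemma V.2 it contains $(\prod_{i<j\text{ in }S}g(a_i,a_j))_S$ for all $a$ in a product of arcs. By rationality, it contains this array wherever the array is defined. This holds for every $n$ and contradicts Theorem A.2 below. $\square$

## VI. Remarks and conclusions

We expressed all correlation functions at a cusp of real symmetric random matrices as contour integrals, and showed that they are not Pfaffian. By Ref. [5], formula (4.1) is the weak limit for every Wigner-type ensemble covered there. Locally uniform convergence is proved here only for the Gaussian ensemble (1.2).

For $k\ge2$ the formula contains the group integrals (3.4), which we did not reduce to elementary functions. Theorem V.3 shows that no simplification can lead to a $2\times2$ kernel of the kind known from the bulk and the edge. The obstruction comes from the third root of the saddle point equation. With two roots, the lattice in Appendix A would have rank one, and the commutators used there would vanish.

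Theorem III.4 holds for every source, so it may also be useful for other transitions of the GOE. Binomial sums like (2.3) construct shift operators for deformed Calogero–Moser systems at general coupling [20]. This suggests an extension to other Dyson indices, which we have not carried out.

## Appendix A: On certain arrays that are not Pfaffian

We keep the notation $\mathcal P(E)$ from the proof of Theorem V.3.

**Lemma A.1.** *Let $E$ be the disjoint union of $E_0$ and $E_1$, and let $p\in\mathcal P(E)$.*

*(a) The array $(p_S\prod_{i\in S}w_i)_S$ lies in $\mathcal P(E)$ for all $w_i\in\mathbb C$.*

*(b) The array $(\sum_{T\subset E_1}p_{S\cup T})_{S\subset E_0}$ lies in $\mathcal P(E_0)$.*

*(c) The matrix $(p_{S\cup\{b\}})_{S\subset E_0,\,b\in E_1}$ has rank at most $1+\binom{2|E_0|}2$.*

**Proof:** All three conditions are Zariski closed, so we may assume $p_S=\operatorname{Pf}K_S$ with $K$ generic. For (a), we multiply one row and the corresponding column of site $i$ by $w_i$.

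For (b), let $K'$ be obtained by adding $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ to the diagonal blocks of $E_1$. The sum equals $\operatorname{Pf}K'_{S\cup E_1}$. This is $\operatorname{Pf}K'_{E_1}$ times a principal Pfaffian of the Schur complement of $K'_{E_1}$.

For (c), we expand along the two rows of $b$. This expresses $p_{S\cup\{b\}}$ linearly through $\operatorname{Pf}K_S$ and the $\binom{2|E_0|}2$ derivatives $\partial\operatorname{Pf}K_S/\partial K_{\mu\nu}$. The coefficients do not depend on $S$. $\square$

**Theorem A.2.** *Let $g$ be given by (5.4). There are a finite set $E$ and numbers $a_i$ such that the array $(\prod_{i<j\text{ in }S}g(a_i,a_j))_{S\subset E}$ is defined and does not lie in $\mathcal P(E)$.*

**Proof:** We assume the contrary and construct a violation of (c).

*Reduction to a Coulomb gas.* Choose $\gamma_0,\gamma_1,\gamma_2\in\mathbb R^2$ with sum zero, $(\gamma_c,\gamma_c)=4$ and $(\gamma_c,\gamma_{c'})=-2$ for $c\neq c'$. We assign to each site $i$ a color $c_i\in\{0,1,2\}$, the charge $\mu_i=\gamma_{c_i}$ and a position $z_i$. The positions are distinct. Put $a_i=\omega^{c_i}e^{\kappa z_i}$ and $\eta=-\kappa^2/3$. Since $g(a,b)=(a-b)^6/(a^3-b^3)^2$, we have, as $\kappa\to0$,

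$$g(a_i,a_j)\sim\big(\eta(z_i-z_j)^2\big)^{(\mu_i,\mu_j)/2}.$$

After multiplication by $\eta^{|S|}$, the total exponent of $\eta$ is $|\sum_{i\in S}\mu_i|^2/4$. By (a), $\mathcal P(E)$ contains the limit

$$p_S=\begin{cases}\prod_{i<j\text{ in }S}(z_i-z_j)^{(\mu_i,\mu_j)}&\text{if }\sum_{i\in S}\mu_i=0,\\0&\text{otherwise.}\end{cases}\tag{A1}$$

These are the correlators $\langle\prod_{i\in S}e^{\mu_i}(z_i)\rangle$ of the vertex algebra $\mathfrak V$ of the lattice generated by the $\gamma_c$ [21]. All inner products are even, so no cocycle is needed. We use the following standard facts.

The space $\mathfrak V$ is spanned by vectors $Fe^\mu$, where $F$ is a polynomial in the modes $h_{(-r)}$ with $h\in\mathbb C^2$ and $r\ge1$. The mode $h_{(-r)}$ has weight $r$, and $e^\mu$ has weight $(\mu,\mu)/2$. The correlators $\langle\prod v_i(z_i)\rangle$ are symmetric, multilinear and rational, with poles only at $z_i=z_j$. They vanish unless the total charge is zero. For $n\ge0$ we have

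$$\operatorname*{Res}_{y=z}\,(y-z)^n\langle a(y)v(z)\cdots\rangle=\langle(a_{(n)}v)(z)\cdots\rangle,\tag{A2}$$

and for $m,n\ge0$ we have

$$(a_{(m)}b)_{(n)}=\sum_{j=0}^m(-1)^j\binom mj[a_{(m-j)},b_{(n+j)}].\tag{A3}$$

Finally, replacing $e^\mu(0)$ by $(Fe^\mu)(0)$ in a correlator of exponentials multiplies it by the value of $F$ at

$$h_{(-r)}=-\sum_i(h,\mu_i)\,z_i^{-r},\tag{A4}$$

where the sum runs over the other sites.

*Changing the field at one site.* For $n\ge0$ the operator $e^{\gamma_c}_{(n)}$ is locally nilpotent. Indeed, each application raises the weight by at most one, whereas the lowest weight of charge $\mu+r\gamma_c$ grows quadratically in $r$. Let $\mathcal A$ be the smallest set that contains the three $e^{\gamma_c}$ and is stable under all $\exp(\zeta e^{\gamma_c}_{(n)})$ with $\zeta\in\mathbb C$ and $n\ge0$. We claim that

$$\Big(\big\langle\textstyle\prod_{i\in S}v_i(z_i)\big\rangle\Big)_{S\subset E}\in\mathcal P(E)\quad\text{for all finite }E\text{ and all }v_i\in\mathcal A .\tag{A5}$$

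We use induction on the total number of operator exponentials in the $v_i$, starting from (A1). Add $m$ sites with the field $e^{\gamma_c}$, placed at equidistant points $y_l$ of a small circle around $z_1$. Give them the weights $\zeta(y_l-z_1)^{n+1}/m$ and sum over them, using (a) and (b).

By charge neutrality, the number $r$ of occupied new sites is bounded independently of $m$. The correlator is regular and vanishes when two of the $y_l$ coincide. As $m\to\infty$, the terms with a given $r$ therefore tend to $\zeta^r/r!$ times an $r$-fold contour integral. If $1\notin S$, the integrals with $r\ge1$ vanish by Cauchy's theorem. If $1\in S$, then by (A2) their sum replaces $v_1$ by $\exp(\zeta e^{\gamma_c}_{(n)})v_1$. This proves (A5).

*An upper bound.* Let $\mathcal L$ be the linear span of $\mathcal A$. Let $\mathcal L_d$ be the space of those $Fe^{\gamma_0}\in\mathcal L$ for which $F$ has weight at most $d$. Take a set $E_0$ with $2d+1$ sites of each color, at distinct nonzero positions. Consider the linear map

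$$v\mapsto\Big(\big\langle v(0)\textstyle\prod_{i\in S}e^{\mu_i}(z_i)\big\rangle\Big)_{S\subset E_0}.\tag{A6}$$

We place any finite number of elements of $\mathcal A$ at distinct points, apply (A5) and (c), and let these points tend to $0$. This shows that (A6) has rank at most $1+\binom{12d+6}2$ on $\mathcal L$.

The map is injective on $\mathcal L_d$. To see this, suppose that $Fe^{\gamma_0}$ lies in its kernel, and take sets $S$ with $d$, $d+1$ and $d+1$ sites of the colors $0$, $1$ and $2$. By (A4), $F$ becomes a polynomial of degree at most $d$ in the variables $z_i^{-1}$ that vanishes for all these $S$. We multiply it by the Vandermonde product of each color. The result has degree at most $2d$ in each variable and vanishes on a grid of side $2d+1$. It is therefore zero. The power sums of degree at most $d$ of the three colors are algebraically independent, and the $\gamma_c$ span $\mathbb C^2$. Hence $F=0$, and

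$$\dim\mathcal L_d\le1+\binom{12d+6}2 .\tag{A7}$$

*A lower bound.* Taking the coefficient of $\zeta$, we see that $\mathcal L$ is stable under all $e^{\gamma_c}_{(n)}$ with $n\ge0$. By (A3), it is also stable under the nonnegative modes of $e^{\gamma_1}_{(1)}e^{\gamma_2}=e^{-\gamma_0}$ and of its cyclic permutations. The same then holds for

$$e^{\gamma}_{(1)}e^{-\gamma}=\tfrac12\big(\gamma_{(-1)}^2+\gamma_{(-2)}\big)e^0,\qquad\gamma\in\{\gamma_0,\gamma_1,\gamma_2\}.$$

The zeroth mode of this vector is $\sum_{r\ge0}\gamma_{(-r-1)}\gamma_{(r)}$.

Write $\varphi_h^{(r)}=(r-1)!\,h_{(-r)}$. For a $2\times2$ matrix $Q$ and $j\ge1$, define a derivation $Q[j]$ by

$$Q[j]\varphi_h^{(r)}=\varphi_{Qh}^{(r+j)},\qquad Q[j]e^\mu=\varphi^{(j)}_{Q\mu}e^\mu .$$

These derivations satisfy $[Q[j],Q'[j']]=[Q,Q'][j+j']$. The zeroth mode above is $(\gamma\gamma^T)[1]$. The three matrices $\gamma_c\gamma_c^T$ span the symmetric matrices. So $\mathcal L$ is stable under $\sigma_x[1]$ and $\sigma_z[1]$, where $\sigma_x,\sigma_y,\sigma_z$ are the Pauli matrices. Since $[\sigma_z,\sigma_x]=2i\sigma_y$ and $[\sigma_x,[\sigma_x,\sigma_y]]=4\sigma_y$, it is stable under $\sigma_y[2j]$ for all $j\ge1$. Thus $\mathcal L$ contains

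$$\sigma_y[2j_1]\cdots\sigma_y[2j_r]\,e^{\gamma_0}=\Big(\prod_{l=1}^r\varphi^{(2j_l)}_{\sigma_y\gamma_0}+\text{terms with fewer factors}\Big)e^{\gamma_0}.$$

These vectors are linearly independent for different partitions $(j_1,\dots,j_r)$. Hence $\dim\mathcal L_{2d}$ is at least the number of partitions of $d$. This number grows faster than any power of $d$, which contradicts (A7). $\square$
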